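# Countable Menger and countable matroid intersection are equivalent to ATR₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Menger's theorem for countable graphs and digraphs, in the strong form conjectured by Erdős, in $\mathsf{ATR}_0$. This determines its strength, which was left open by Shafer and by Towsner. We obtain the same classification for Joó's intersection theorem for countable finitary matroids. The proofs replace $\Pi^1_1$-comprehension by comprehension relative to two nested $\omega$-models.

## 1. Introduction

Paths are finite, and they are directed when the graph is. An *$A$–$B$ path* meets $A$ exactly in its first vertex and $B$ exactly in its last. We study three statements of second-order arithmetic.

**Menger's theorem.** For every countable graph or digraph and all vertex sets $A,B$, there are a family of disjoint $A$–$B$ paths and a set, consisting of exactly one vertex from each of these paths, that meets every $A$–$B$ path.

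**Edge Menger.** For every countable directed multigraph with vertices $s\ne t$, there are a family of edge-disjoint $s$–$t$ paths and a vertex set $R$ with $s\in R$, $t\notin R$, such that the edges leaving $R$ consist of exactly one edge from each path.

**Matroid intersection.** For any two finitary matroids on a countable set $E$, there are a common independent set $I$ and a partition $E=E_1\sqcup E_2$ such that $I\cap E_i$ spans $E_i$ in the $i$-th matroid.

The countable Menger theorem is due to Aharoni [1]. The matroid statement was conjectured by Nash-Williams and proved by Joó [6].

### Previous results

König's duality theorem is the case of Menger's theorem where $A$ and $B$ are the sides of a bipartite graph. Aharoni, Magidor and Shore [2] showed that it implies $\mathsf{ATR}_0$ over $\mathsf{RCA}_0$. Simpson [11] proved it in $\mathsf{ATR}_0$.

Shafer [10] proved Menger's theorem in $\Pi^1_1\text{-}\mathsf{CA}_0$. His proof yields a stronger statement that is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$, and provability of Menger's theorem in $\mathsf{ATR}_0$ remained open. Towsner [14] lowered the upper bound to his transfinite leftmost path principle $\mathsf{TLPP}_0$. He asked whether Menger's theorem implies $\mathsf{TLPP}_0$ over $\mathsf{ATR}_0$.

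To our knowledge, $\mathsf{TLPP}_0$ is the best published upper bound. It proves the consistency of $\mathsf{ATR}_0$ [13]. We know of no earlier analysis of matroid intersection in reverse mathematics.

### New results

**Main Theorem.** *Over $\mathsf{RCA}_0$, each of Menger's theorem, Edge Menger and matroid intersection is equivalent to $\mathsf{ATR}_0$.*

The new content is the three upper bounds. In particular, the answer to Towsner's question is negative.

### Method

Our method resembles partial impredicativity in the form studied by Freund, Kowalik and Manca [5], which builds on [4, 13, 14]. A $\Pi^1_1$ definition is evaluated in a coded $\omega$-model, and induction outside the model is combined with closure properties inside it. We do not need their ordinal analysis.

Their principle requires the set so defined to belong to the same model, which takes it beyond $\mathsf{ATR}_0$. We work instead with two models $\mathcal N\in\mathcal M$. We show that a greedy construction terminates when its $\Pi^1_1$ questions are answered in $\mathcal N$, because an infinite run would produce a forbidden object in $\mathcal M$. Reflection then gives a successful finite run whose answers are correct in $\mathcal M$. These finite runs are assembled outside $\mathcal M$.

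Taking the union of all partial solutions in $\mathcal M$ is Simpson's device [11]. Waves and the tree construction of Lemma 5 adapt Aharoni's proof, as presented in [3, §8.4]. The least-source argument of Lemma 12 adapts Joó's proof [6].

## 2. Two levels of models

All $\omega$-models are countable and coded. For each fixed formula, truth in such a model is arithmetical in its code. Hence, provably in $\mathsf{ACA}_0$, these models satisfy each instance of induction. Arithmetical formulas are absolute for them.

We use two results from Simpson [12, Theorems VIII.4.20 and VIII.5.12]; see also [8].

**Fact A.** $\mathsf{ATR}_0$ proves that every set belongs to an $\omega$-model of $\Sigma^1_1\text{-}\mathsf{DC}_0$, that is, of $\mathsf{ACA}_0$ with $\Sigma^1_1$ dependent choice.

**Fact B.** For each $\Pi^1_2$ formula $\varphi(Z)$, the theory $\Sigma^1_1\text{-}\mathsf{DC}_0$ proves: if $\varphi(Z)$, then $Z$ belongs to an $\omega$-model of $\mathsf{ACA}_0+\varphi(Z)$.

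Given $Z\in\mathcal M\models\Sigma^1_1\text{-}\mathsf{DC}_0$, call an $\omega$-model $\mathcal N$ *small* if $Z\in\mathcal N\models\mathsf{ACA}_0$ and the code of $\mathcal N$ belongs to $\mathcal M$. Below, $Z$ codes the graph or the pair of matroids.

**Lemma 1** ($\mathsf{ATR}_0$).

(a) *If $\mathcal N$ is small, every set arithmetical in its code belongs to $\mathcal M$. This includes the members of $\mathcal N$ and the sets $\{n:\mathcal N\models\varphi(n,Z)\}$.*

(b) *Let $\chi$ be arithmetical, let $\psi$ be $\Sigma^1_2$, and let $\sigma$ range over finite sequences. If*
$$\exists\sigma\,\bigl(\chi(\sigma,Z)\wedge\forall i<|\sigma|\ \psi(\sigma,i,Z)\bigr)$$
*holds in every small model, then it holds in $\mathcal M$.*

*Proof.* Part (a) is arithmetical comprehension in $\mathcal M$. For (b), induction lets us join finitely many set witnesses into one. So the displayed statement is equivalent, in all $\omega$-models of $\mathsf{ACA}_0$, to one fixed $\Sigma^1_2$ statement. If it fails in $\mathcal M$, then Fact B, applied in $\mathcal M$, gives a small model in which it fails. ∎

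## 3. Waves in networks

This section is carried out in $\mathsf{ACA}_0$, so its results hold both inside and outside our models.

A *network* $H$ is a countable directed multigraph with distinguished vertices $s\neq t$. Write $\delta_H(X)$ for the set of edges with tail in $X$ and head outside $X$. A *trail* is a finite directed walk without repeated edges. We sometimes identify a trail with its edge set. The network $H-F$ results from deleting the edges in $F$.

A *wave* of $H$ is a pair $W=(X,p)$ such that:

- $X$ is a vertex set with $s\in X$ and $t\notin X$;
- for each $e\in\delta_H(X)$, $p(e)$ is a trail from $s$ with last edge $e$, all of whose edges have tails in $X$;
- the trails $p(e)$ are pairwise edge-disjoint.

The wave *contains* the vertices of $X$ and *uses* the edges of its trails. Every edge of $p(e)$ other than $e$ has both ends in $X$. There is always a trivial wave with $X=\{s\}$.

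A wave $(X',p')$ *extends* $(X,p)$ if $X\subseteq X'$ and each trail of $p'$ consists of a trail of $p$ followed by zero or more edges with tails outside $X$. This relation is reflexive and transitive.

**Lemma 2 (splicing).** *Let $W=(X,p)$ be a wave of $H$. Let $W'=(Y,q)$ be a wave of $H-L$, where all edges of $L$ have tails in $X$. Then $H$ has a wave $W*W'$ on $X\cup Y$ that extends $W$ and satisfies:*

(S1) *Every edge used by $W*W'$ with tail outside $X$ is used by $W'$.*

(S2) *If $f\in\delta_H(X)$ has its head in $Y$ and is used by $W*W'$, then $f$ is the last edge with tail in $X$ on some trail of $W'$.*

*Proof.* Let $e\in\delta_H(X\cup Y)$. If its tail is in $X$, put $f_e=e$ and assign to $e$ the trail $p(e)$.

Otherwise $e\in\delta_{H-L}(Y)$. Let $f_e$ be the last edge of $q(e)$ with tail in $X$; it exists because $s\in X$. Its head lies in $Y\setminus X$. Assign to $e$ the trail $p(f_e)$ followed by the part of $q(e)$ after $f_e$.

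The map $e\mapsto f_e$ is injective, because the trails of $q$ are edge-disjoint and the head of $f_e$ is in $Y$ exactly in the second case. The parts taken from $p$ have tails in $X$, and those taken from $q$ have tails outside $X$. So the new trails are edge-disjoint, and (S1) holds. An edge of $\delta_H(X)$ is used only if it is some $f_e$, which gives (S2). ∎

**Lemma 3 (limits).** *Let $W_n=(X_n,p_n)$, for $n\in\mathbb N$, be a sequence of waves of $H$. Then $H$ has a wave on $X=\bigcup_nX_n$. If each $W_{n+1}$ extends $W_n$, this wave can be chosen to extend every $W_n$.*

*Proof.* Suppose first that each wave extends its predecessor. If $e\in\delta_H(X)$ has its tail in $X_n$, then $p_m(e)=p_n(e)$ for all $m\ge n$. These eventual values form the required wave.

In general, apply this to $W_0,\ W_0*W_1,\ (W_0*W_1)*W_2,\dots$. This sequence is computable from the given one, since each trail of a splice is computed from at most one trail of each factor. ∎

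**Lemma 4 (augmenting).** *Let $f$ be an edge of $H$ and $W=(Y,q)$ a wave of $H-f$. Let $P$ be a trail from $s$ in $H-f$, none of whose edges is used by $W$. Then $H$ has either*

(i) *a wave containing the tail of $f$, or*

(ii) *a wave that contains all vertices of $P$ and uses only edges used by $W$.*

*Proof.* Let $U$ be the set of vertices reachable from $s$ in $H-f$ by traversing unused edges forwards and used edges backwards. Then $U\subseteq Y$, and $U$ contains the vertices of $P$.

Suppose that the tail of $f$ is not in $U$. Every edge of $\delta_H(U)$ is then used, and no used edge enters $U$ from outside. So each trail of $W$ leaves $U$ exactly once. Truncating the trails there gives (ii).

Suppose that the tail of $f$ is in $U$. If its head is in $Y$, then $W$ itself witnesses (i). Otherwise, choose a route of the above kind from $s$ to the tail of $f$ without repeated vertices. Let $q(e_1),\dots,q(e_k)$ be the trails that contain its backward edges. From their union remove the backward edges, and add the forward edges and $f$.

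We obtain a finite set of edges with tails in $Y$. Its outdegree minus indegree is $k+1$ at $s$ and $0$ at every other vertex of $Y$. Its edges leaving $Y$ are $e_1,\dots,e_k,f$. By repeatedly following fresh edges from $s$ until we leave $Y$, we find $k+1$ edge-disjoint trails ending with these edges. Together with the untouched trails of $W$, they form a wave of $H$ on $Y$. This gives (i). ∎

## 4. Menger's theorem in ATR₀

Work in $\mathsf{ATR}_0$. Fix a network $D$ and, by Fact A, an $\omega$-model $\mathcal M\models\Sigma^1_1\text{-}\mathsf{DC}_0$ with $D\in\mathcal M$. For an $\omega$-model $\mathcal K$, a *$\mathcal K$-wave* is a wave that belongs to $\mathcal K$.

### 4.1. Safe sequences

A sequence $f_0,\dots,f_{k-1}$ of distinct edges of $H$ is *$\mathcal K$-safe* if, for each $i<k$, no $\mathcal K$-wave of $H-\{f_j:j<i\}$ contains the tail of $f_i$.

**Lemma 5.** *Let $H$ result from $D$ by deleting finitely many edges. Suppose that no $\mathcal M$-wave of $H$ contains the vertex $b$. Then the edges of some $\mathcal M$-safe sequence in $H$ include a trail from $b$ to $t$. (The trail may be empty if $b=t$.)*

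*Proof.* Safety is a $\Pi^1_1$ condition interpreted in the model. By Lemma 1(b), it suffices to fix a small model $\mathcal N$ and find an $\mathcal N$-safe sequence with this property.

Let $g_0,g_1,\dots$ list every natural number infinitely often. Start with $F_0=\emptyset$ and $T_0=\{b\}$. At stage $n$, let $U_n$ be the set of vertices contained in an $\mathcal N$-wave of $H-F_m$ for some $m\le n$. If $g_n$ is an edge of $H$ with tail in $T_n\setminus U_n$ and head outside $T_n$, add $g_n$ to $F_n$ and its head to $T_n$. Otherwise change nothing. This defines $F_{n+1}$ and $T_{n+1}$.

The construction is computable from $D$ and the set
$$\{(F,v): F\text{ is finite and some $\mathcal N$-wave of $H-F$ contains }v\}.$$
So the entire construction belongs to $\mathcal M$, by Lemma 1(a).

The edges of $F_n$, in order of addition, are $\mathcal N$-safe. They include a trail from $b$ to each vertex of $T_n$. We are therefore done if $t\in T_n$ for some $n$.

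Suppose not, and let $F,T,U$ be the unions of the three sequences. If $(X,p)$ is an $\mathcal N$-wave of $H-F_m$, then no edge of $F\setminus F_m$ has its tail in $X$. Hence $(X,p)$ is also a wave of $H-F$. All these waves can be listed arithmetically in the code of $\mathcal N$. By Lemma 3 in $\mathcal M$, there is an $\mathcal M$-wave $(U,r)$ of $H-F$.

Consider $g\in\delta_H(U\cup T)$. Its head is outside $T$, so $g\notin F$. If its tail were in $T\setminus U$, then $g$ would have been added at some stage. Thus
$$\delta_H(U\cup T)\subseteq\delta_{H-F}(U).$$
Since $t\notin U\cup T$, restricting $r$ gives an $\mathcal M$-wave of $H$ on $U\cup T$. It contains $b$, a contradiction. ∎

### 4.2. The cut and the invariant

By arithmetical comprehension outside $\mathcal M$, form
$$R=\{v:\text{some $\mathcal M$-wave of $D$ contains }v\},\qquad C=\delta_D(R).$$
Then $s\in R$ and $t\notin R$. These sets need not belong to $\mathcal M$, and we never use them as parameters there.

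Call a finite edge set $F$ *good* if:

(G1) No edge of $F$ has both ends in $R$.

(G2) For each $e\in C\setminus F$, every $\mathcal M$-wave of $D-F$ that contains the tail of $e$ uses $e$.

Goodness is arithmetical in the code of $\mathcal M$. The empty set is good, because no $\mathcal M$-wave of $D$ contains the head of an edge of $C$.

Suppose that $F$ satisfies (G1) and $(X,p)$ is an $\mathcal M$-wave of $D$. Since $X\subseteq R$, an edge of $F$ can occur on a trail of $p$ only as its last edge. Discarding such trails gives an $\mathcal M$-wave of $D-F$ on $X$, which we call the *restriction* to $D-F$. In particular, each vertex of $R$ lies in an $\mathcal M$-wave of $D-F$.

**Lemma 6.** *Let $F$ be good, and let $f$ be an edge of $D-F$ whose tail lies in no $\mathcal M$-wave of $D-F$. Then the tail of $f$ is outside $R$, and $F\cup\{f\}$ is good.*

*Proof.* The first claim follows from the preceding remark, and it gives (G1).

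Put $H=D-F$. Suppose that (G2) fails for $F\cup\{f\}$, as witnessed by $e\in C$ and an $\mathcal M$-wave $W'$ of $H-f$. As $W'$ contains the tail of $e$ without using $e$, it also contains the head.

Let $W=(X,p)$ be the restriction to $H-f$ of an $\mathcal M$-wave of $D$ containing the tail of $e$. Then $e\in\delta_{H-f}(X)$. By (S2), the wave $W*W'$ does not use $e$. Since it extends $W$, it uses no edge of $p(e)$.

Apply Lemma 4 in $\mathcal M$ to $W*W'$ and $P=p(e)$. Alternative (i) contradicts the assumption on $f$. Alternative (ii) contradicts (G2) for $F$. ∎

**Lemma 7.** *Let $F$ be good and $e_0\in C\setminus F$. There is a trail $Q$ in $D-F$ with first edge $e_0$ such that:*

(a) *all other edges of $Q$ have tails outside $R$;*

(b) *the last vertex of $Q$ lies in no $\mathcal M$-wave of $D-(F\cup Q)$;*

(c) *$F\cup Q$ is good.*

*Proof.* Put $H=D-F$. Let $W_0=(X_0,p_0)$ be the restriction to $H$ of an $\mathcal M$-wave of $D$ containing the tail of $e_0$.

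By (G2), each $\mathcal M$-wave $W$ of $H$ that extends $W_0$ has a trail $P(W)$ through $e_0$. This trail begins with $p_0(e_0)$. If an $\mathcal M$-wave $W'$ extends $W$, then $P(W)$ is an initial segment of $P(W')$.

We claim that for some such $W$, the last vertex of $P(W)$ lies in no $\mathcal M$-wave of $H$. Otherwise, splicing gives each such $W$ an extension $W'\in\mathcal M$ containing that vertex, and then $P(W')$ is strictly longer than $P(W)$. Dependent choice in $\mathcal M$ gives an infinite chain of such extensions. By Lemma 3, some $W_\infty\in\mathcal M$ extends all of them. The finite trail $P(W_\infty)$ then has arbitrarily long initial segments, which is impossible.

Fix $W=(X,p)$ as claimed. Let $Q$ be the final segment of $P(W)$ that begins with $e_0$. Let $e_1$ be its last edge and $b$ its last vertex.

(a) Suppose that an edge of $Q$ after $e_0$ has its tail $u$ in $R$. Then the head of $e_0$ is in $X$. By splicing, some $\mathcal M$-wave of $D$ contains both $u$ and the tail of $e_0$. Let $W_1$ be its restriction to $H$, with vertex set $X_1\subseteq R$.

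We have $e_0\in\delta_H(X_1)$, but $e_0$ is not the last edge of $P(W)$ with tail in $X_1$. By (S2), the wave $W_1*W$ does not use $e_0$. This contradicts (G2).

(b) All edges of $Q$ have tails in $X$. If an $\mathcal M$-wave $W'$ of $H-Q$ contained $b$, then $W*W'$ would be an $\mathcal M$-wave of $H$ containing $b$.

(c) Condition (G1) follows from (a) and $e_0\in C$. Suppose that $e\in C\setminus(F\cup Q)$, and that an $\mathcal M$-wave $W'=(Y,q)$ of $H-Q$ contains the tail of $e$ but does not use $e$. Then the head of $e$ is in $Y$.

Discard $P(W)$ from $W$, and discard $p_0(e_0)$ from $W_0$. This gives waves $W^-$ and $W_0^-$ of $H-Q$, on $X$ and $X_0$ respectively. In $H-Q$, form the $\mathcal M$-wave
$$W''=W_0^-*(W'*W^-).$$
Its vertex set is $X\cup Y$.

The wave $W'*W^-$ does not use $e$, since it extends $W'$. Hence $W''$ does not use $e$: apply (S2) if the tail of $e$ is in $X_0$, and (S1) otherwise.

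Since $W''$ extends $W_0^-$, it uses no edge of $p_0(e_0)$. It uses no edge of $Q$ either, so it uses no edge of $P(W)$. By (b) we have $b\notin X\cup Y$, and so
$$\delta_H(X\cup Y)=\delta_{H-Q}(X\cup Y)\cup\{e_1\}.$$
Adding the trail $P(W)$ to $W''$ therefore gives an $\mathcal M$-wave of $H$.

This wave contains the tail of $e$. It does not use $e$, because $e\notin Q$ and the edges of $P(W)$ before $e_0$ have heads in $R$. This contradicts (G2) for $F$. ∎

### 4.3. Assembling the paths

**Lemma 8.** *Let $F$ be good and $e\in C\setminus F$. There are a good $F'\supseteq F$ and a trail in $F'\setminus F$ that begins with $e$ and ends at $t$, such that $e$ is the only edge of $F'\setminus F$ with tail in $R$.*

*Proof.* Take $Q$ from Lemma 7. Apply Lemma 5 to $D-(F\cup Q)$ and the last vertex of $Q$. Add the edges of the resulting safe sequence to $F\cup Q$ one at a time. By Lemma 6 and arithmetical induction, their tails lie outside $R$ and goodness is preserved. The required trail is $Q$ followed by the trail from Lemma 5. ∎

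*Proof of Edge Menger.* Start with $F=\emptyset$, and treat the edges $e\in C$ in increasing order. At each step apply Lemma 8, choosing the pair $(F',P_e)$ of good set and trail with least code. The lemma applies, since the only edges of $C$ in the current set $F$ are those already treated.

This recursion has finite states, and its step function is arithmetical in the code of $\mathcal M$. It can thus be carried out outside $\mathcal M$. The trails $P_e$ are edge-disjoint, and $e$ is the only edge of $P_e$ with tail in $R$.

Apply Lemma 3, also outside $\mathcal M$, to a list of all $\mathcal M$-waves of $D$. We obtain a wave $(R,p)$. For each $e\in C$, join $p(e)$ and $P_e$ along their common edge $e$. The resulting $s$–$t$ trails are edge-disjoint, and the trail for $e$ meets $C$ exactly in $e$. Shorten each trail to an $s$–$t$ path. This path must still leave $R$, so it still contains $e$. ∎

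*Proof of Menger's theorem.* Replace undirected edges by pairs of opposite arcs. Form a network with vertices $s,t$ and two vertices $v^-,v^+$ for each original vertex $v$. It has the following labelled edges:

- $v^-v^+$, labelled $v$, for each vertex $v$;
- $u^+v^-$, labelled $v$, for each arc $uv$;
- $sa^-$, labelled $a$, for $a\in A$;
- $b^+t$, labelled $b$, for $b\in B$.

The $s$–$t$ paths correspond to the original paths that start in $A$ and end in $B$. The labels on such a path are the vertices of the corresponding original path. Edge-disjoint $s$–$t$ paths correspond to disjoint paths.

Apply Edge Menger, and let $S$ be the set of labels of the cut edges. Then $S$ meets every $A$–$B$ path and consists of one vertex from each of the resulting disjoint paths. Shorten each of these to an $A$–$B$ subpath. The subpath must meet $S$, so it retains its vertex of $S$. ∎

## 5. Matroid intersection in ATR₀

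### 5.1. Preliminaries

This subsection is carried out in $\mathsf{ACA}_0$. A finitary matroid on $E\subseteq\mathbb N$ is coded by its finite independent sets. Independence of infinite sets, closure and minors are then arithmetical. We write $B+x$ for $B\cup\{x\}$.

A set $B$ is *independent over* $A$ if $b\notin\mathrm{cl}(A\cup(B\setminus\{b\}))$ for all $b\in B$. We repeatedly use the following standard fact.

(T) If $B$ is independent over $A\cup B'$ and $B'$ is independent over $A$, then $B,B'$ are disjoint and $B\cup B'$ is independent over $A$.

Given two matroids on one ground set, we distinguish their notions by the indices 1 and 2. Let $A$ be a common independent set. A *source* is an element outside $\mathrm{cl}_2(A)$, and a *sink* is an element outside $\mathrm{cl}_1(A)$. The *exchange digraph* of $A$ has the following arcs, for $a\in A$ and $u\notin A$:

- $u\to a$ if $a$ lies on a 1-circuit in $A+u$;
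- $a\to u$ if $a$ lies on a 2-circuit in $A+u$.

No arc enters a source or leaves a sink. We use Edmonds' augmentation lemma with Joó's supplement [6, §3].

**Lemma 9.** *Let $P$ be a shortest path from a source $x$ to a sink $y$. Then $A'=A\triangle P$ is a common independent set with*
$$\mathrm{cl}_1(A')=\mathrm{cl}_1(A+y),\qquad \mathrm{cl}_2(A')=\mathrm{cl}_2(A+x).$$
*If $P$ contains neither $u$ nor an out-neighbour of $u$, then every arc leaving $u$ is also an arc for $A'$.*

By finite character, these assertions reduce to those for finite restrictions of the matroids. So the lemma is available in $\mathsf{ACA}_0$.

Fix two matroids on $E$. For finite $I\subseteq E$, an *$I$-wave* is a pair $(X,B)$ such that
$$B\subseteq X\subseteq\mathrm{cl}_1(I\cup B)\quad\text{and}\quad B\text{ is 2-independent over }I\cup(E\setminus X).$$
It *contains* the elements of $X$. It *misses* $x$ if $x\notin B$ and $B+x$ is 2-independent over $I\cup(E\setminus X)$. A missed element necessarily lies in $X$.

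**Lemma 10.** *For any sequence of $\emptyset$-waves $(X_n,B_n)$, there is an $\emptyset$-wave $(X,B)$ with $X=\bigcup_nX_n$ and with $B$ 1-independent.*

*Proof.* Put $B'_n=B_n\setminus\bigcup_{m<n}X_m$. By induction, $\bigcup_{m\le n}B'_m$ 1-spans $X_0\cup\dots\cup X_n$. Moreover, $B'_n$ is 2-independent over $E\setminus X_n$, which includes $E\setminus X$ and all later $B'_m$. By (T) and finite character, $\bigcup_nB'_n$ is 2-independent over $E\setminus X$. Choose a maximal 1-independent subset greedily. ∎

### 5.2. Good sets and moves

Work in $\mathsf{ATR}_0$, and fix $\mathcal M\models\Sigma^1_1\text{-}\mathsf{DC}_0$ containing both matroids. Let $\mathcal K$ be $\mathcal M$ or a small model. Let $R_{\mathcal K}$ be the set of elements contained in an $\emptyset$-wave in $\mathcal K$, and put $R=R_{\mathcal M}$. By Lemma 10, each finite subset of $R_{\mathcal K}$ is contained in a single $\emptyset$-wave in $\mathcal K$.

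A finite set is *$\mathcal K$-admissible* if it is 2-independent, and 1-independent over $R_{\mathcal K}$. In particular, it is disjoint from $R_{\mathcal K}$. A *$\mathcal K$-move* passes from a $\mathcal K$-admissible set $I$ to a $\mathcal K$-admissible set $I'$ in one of two ways:

(M1) $I'=I+b$, where $b\in B$ for some $I$-wave $(X,B)\in\mathcal K$.

(M2) $I\subseteq\mathrm{cl}_2(I')$, and $I'\subseteq\mathrm{cl}_1(R_{\mathcal K}\cup I+y)$ for some $y\in E$ contained in no $I$-wave in $\mathcal K$.

Admissibility is a $\Pi^1_1$ condition interpreted in $\mathcal K$, since independence can be tested over each $\emptyset$-wave separately. Similarly, the last inclusion in (M2) is $\Sigma^1_1$. So being a move is a $\Sigma^1_2$ condition interpreted in $\mathcal K$.

Call $I$ *good* if it is $\mathcal M$-admissible and no $I$-wave in $\mathcal M$ misses an element outside $R$. The empty set is good.

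**Lemma 11.** *$\mathcal M$-moves preserve goodness.*

*Proof.* Consider a move from a good set $I$ to $I'$. Suppose that an $I'$-wave $(X,B)\in\mathcal M$ misses some $x\notin R$.

*Case (M1).* Let $I'=I+b$, where $b\in B_0$ and $(X_0,B_0)\in\mathcal M$ is an $I$-wave. Put
$$X_1=X\cup X_0,\qquad B'=(B_0\setminus X)+b.$$
The set $I\cup B\cup B'$ 1-spans $X$, hence $B_0$, hence $X_1$. The set $B'\subseteq B_0$ is 2-independent over $I\cup(E\setminus X_1)$. Also, $B+x$ is 2-independent over $I'\cup(E\setminus X)$, which includes $B'\cup I\cup(E\setminus X_1)$. By (T), $(X_1,B\cup B')$ is an $I$-wave in $\mathcal M$ that misses $x$. This contradicts the goodness of $I$.

*Case (M2).* Let $y$ witness the move. Choose an $\emptyset$-wave $(X_0,B_0)\in\mathcal M$ with $I'\subseteq\mathrm{cl}_1(X_0\cup I+y)$. Put
$$B_1=B_0\cup(B\setminus X_0),\qquad X_1=\mathrm{cl}_1(I\cup B_1+y).$$
Then $X_1$ includes $X_0$, $I'$ and $B$, and hence $X$.

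Since $I\subseteq\mathrm{cl}_2(I')$, the set $(B\setminus X_0)+x$ is 2-independent over $I\cup(E\setminus X_1)$. Both of these sets lie in $E\setminus X_0$, over which $B_0$ is 2-independent. By (T), $x\notin B_1$ and $B_1+x$ is 2-independent over $I\cup(E\setminus X_1)$. Replace $B_1$ by a maximal subset that is 1-independent over $I$. This does not change $X_1$.

Within $\mathcal M$, consider two matroids on $X_1\setminus I$. Obtain the first by contracting $I$ in matroid 1 and restricting. Obtain the second by contracting $I\cup(E\setminus X_1)$ in matroid 2. Then $B_1$ is a common independent set, and $x$ is a source.

Suppose that a sink $z$ is reachable from a source. Lemma 9 gives a common independent set $B_2$ with
$$\mathrm{cl}_1(I\cup B_2)=\mathrm{cl}_1(I\cup B_1+z)=X_1.$$
The last equality holds by the exchange property, because $z$ lies in $\mathrm{cl}_1(I\cup B_1+y)$ but not in $\mathrm{cl}_1(I\cup B_1)$. So $(X_1,B_2)$ is an $I$-wave in $\mathcal M$ containing $y$, contrary to (M2).

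Hence the set $U$ of elements reachable from sources contains no sink. As no arc leaves $U$, we get $U\subseteq\mathrm{cl}_1(I\cup(B_1\cap U))$. As $U$ also contains all sources, we get
$$E\setminus U\subseteq\mathrm{cl}_2\bigl(I\cup(E\setminus X_1)\cup(B_1\setminus U)\bigr).$$
Thus $(U,B_1\cap U)$ is an $I$-wave in $\mathcal M$ that misses $x$, again a contradiction. ∎

**Lemma 12.** *If $J$ is good and $e\in E\setminus R$, then $e\in\mathrm{cl}_2(I)$ for some good $I\supseteq J$.*

*Proof.* By Lemma 11, it suffices to find a finite sequence of $\mathcal M$-moves from $J$ to a superset of $J$ that 2-spans $e$. By Lemma 1(b), it suffices to do this with $\mathcal N$-moves for each small $\mathcal N$. Suppose that this is impossible for some small $\mathcal N$.

We have $R_{\mathcal N}\subseteq R$, so $J$ is $\mathcal N$-admissible. By Lemmas 1(a) and 10, there is an $\emptyset$-wave $(R_{\mathcal N},B_{\mathcal N})$ in $\mathcal M$.

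Put $E'=E\setminus(R_{\mathcal N}\cup J)$, and note that $e\in E'$. Define two matroids on $E'$. The first contracts $R_{\mathcal N}\cup J$ in matroid 1. The second contracts $J$ and deletes $R_{\mathcal N}$ in matroid 2. Exchange digraphs now refer to this pair, while $\mathrm{cl}_1$ and $\mathrm{cl}_2$ keep their original meaning. A finite $A\subseteq E'$ is a common independent set exactly if $J\cup A$ is $\mathcal N$-admissible.

*Construction.* Let $y_0,y_1,\dots$ list every element of $E'$ infinitely often. We build finite common independent sets $A_n$, starting with $A_0=\emptyset$. Put $A_{n+1}=A_n$ unless, for $A_n$, the element $y_n$ is a sink reachable from a source. In that event there are two cases.

1. Some $(J\cup A_n)$-wave $(X,B)\in\mathcal N$ contains $y_n$. Choose a minimal finite $B'\subseteq B$ with $y_n\in\mathrm{cl}_1(R_{\mathcal N}\cup J\cup A_n\cup B')$, and put $A_{n+1}=A_n\cup B'$. By minimality and the definition of a wave, this is a common independent set. The step is a sequence of moves (M1), because $(X,B\setminus\{b\})$ is an $(I+b)$-wave whenever $(X,B)$ is an $I$-wave with $b\in B$.

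2. There is no such wave. Take the least source from which $y_n$ is reachable, and augment along a shortest path from that source to $y_n$. By Lemma 9, this is a move (M2).

Make all choices by least codes. The construction is then arithmetical in the code of $\mathcal N$, so it belongs to $\mathcal M$. The sets of sources and of sinks decrease with $n$. In both cases, $y_n$ ceases to be a sink.

*Stabilization.* Call a source *permanent* if it is a source at every stage. By our assumption, $e$ is permanent. For permanent $x$, let $n_x$ be the first stage at which all sources smaller than $x$ are permanent. Let $U(x,n)$ be the set reachable from $x$ in the exchange digraph of $A_n$.

We claim that for $n\ge n_x$, step $n$ changes the membership of no element of $U(x,n)$, and preserves all arcs that start in $U(x,n)$.

In case 1, the added elements are sources that are not permanent, whereas $x$ is the only source in $U(x,n)$. All existing fundamental circuits persist. In case 2, the path starts at a source that is not permanent, hence at a source larger than $x$. By the choice of that source, $y_n$ is not reachable from $x$. So the path avoids $U(x,n)$, and the claim follows from Lemma 9.

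In particular, $U(x,n)$ increases for $n\ge n_x$. Within $\mathcal M$, form
$$U=\bigcup\{U(x,n):x\text{ permanent},\ n\ge n_x\},\qquad A=\{u\in U:u\in A_n\text{ for all large }n\}.$$

*The limit wave.* Each $u\in U\setminus A$ is reachable from a source at all late stages. Since it is listed infinitely often, it eventually ceases to be a sink. Its out-neighbours then lie in $A$. Hence
$$U\subseteq\mathrm{cl}_1(R_{\mathcal N}\cup J\cup A).\tag{1}$$

Now take finite sets $A'\subseteq A$ and $Y\subseteq E'\setminus U$. All permanent sources lie in $U$. So for large $n$, no element of $Y$ is a source, $A'\subseteq A_n$, and there is no arc from $A'$ to $Y$. It follows that $Y\subseteq\mathrm{cl}_2(J\cup(A_n\setminus A'))$. Since $e$ is a source, $A'+e$ is 2-independent over $J\cup Y$. By finite character,
$$A+e\ \text{ is 2-independent over }\ J\cup(E'\setminus U).\tag{2}$$

Finally, $B_{\mathcal N}$ 1-spans $R_{\mathcal N}$ and is 2-independent over $E\setminus R_{\mathcal N}$. Also $e\notin A$. By (1), (2) and (T), the pair $(R_{\mathcal N}\cup U,\ B_{\mathcal N}\cup A)$ is a $J$-wave in $\mathcal M$ that misses $e$. This contradicts the goodness of $J$. ∎

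*Proof of matroid intersection.* Goodness is arithmetical in the code of $\mathcal M$. Outside $\mathcal M$, use Lemma 12 and least codes to build an increasing sequence of good sets whose union $J$ 2-spans $E\setminus R$. Then $J\subseteq E\setminus R$ is 2-independent, and 1-independent over $R$.

Lemma 10, applied outside $\mathcal M$, gives an $\emptyset$-wave $(R,B)$ with $B$ 1-independent. By (T), the set $I=B\cup J$ is independent in both matroids. Take $E_1=R$ and $E_2=E\setminus R$. ∎

## 6. Reversals and consequences

Work in $\mathsf{RCA}_0$. By [2], it suffices to derive König's duality theorem from each of the three statements. It is a special case of Menger's theorem.

For the other two statements, consider a bipartite graph. Each of them yields a matching $I$ with a partition $I=I_1\sqcup I_2$ such that

$(\dagger)$ every edge shares its left end with an edge of $I_1$ or its right end with an edge of $I_2$.

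For matroid intersection, use the matroids whose independent sets are the edge sets with distinct left ends and with distinct right ends, respectively. Put $I_i=I\cap E_i$.

For Edge Menger, direct all edges from left to right. Join $s$ to all left vertices, and all right vertices to $t$. Let $I$ consist of the middle edges of the resulting paths; membership is decidable because a middle edge determines its path. Put a middle edge into $I_1$ if the cut edge of its path is the first edge, and into $I_2$ otherwise. Then $(\dagger)$ holds because every $s$–$t$ path meets the cut.

We first derive $\mathsf{ACA}_0$. Given an injection $f:\mathbb N\to\mathbb N$, take disjoint edges $e_n$. For each $k$, attach a new pendant edge at each end of $e_{f(k)}$. If $n$ is not in the range of $f$, then $(\dagger)$ forces $e_n\in I$. If $n$ is in the range and $e_n\in I$, the two pendant edges force $e_n\in I_1\cap I_2$, which is impossible. So the range of $f$ is $\{n:e_n\notin I\}$, and $\mathsf{ACA}_0$ follows.

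Now, for an arbitrary bipartite graph, we can form the set consisting of the left ends of $I_1$ and the right ends of $I_2$. By $(\dagger)$ it is a vertex cover, and it has exactly one vertex from each edge of $I$. This is König's duality theorem, and the Main Theorem is proved. ∎

**Corollary 13.** *Menger's theorem does not imply $\mathsf{TLPP}_0$ over $\mathsf{ATR}_0$.*

*Proof.* $\mathsf{TLPP}_0$ proves the consistency of $\mathsf{ATR}_0$ [13]. Apply the Main Theorem and Gödel's second incompleteness theorem. ∎

By [5] together with [13, 14], Menger's theorem follows over $\mathsf{ACA}_0$ from the principle that $\psi(\Gamma_{\Omega+X})$ is well-founded for every well-order $X$. We can now give the exact well-ordering principle, which needs no collapsing function.

**Corollary 14.** *Over $\mathsf{RCA}_0$, each of the three statements is equivalent to the principle that the Veblen order $\varphi_X(0)$ is well-founded for every well-order $X$.*

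*Proof.* This principle is equivalent to $\mathsf{ATR}_0$ by a theorem of H. Friedman; see [7, 9]. ∎

## References

1. R. Aharoni, Menger's theorem for countable graphs, *J. Combin. Theory Ser. B* 43 (1987), 303–313.
2. R. Aharoni, M. Magidor and R. A. Shore, On the strength of König's duality theorem for infinite bipartite graphs, *J. Combin. Theory Ser. B* 54 (1992), 257–290.
3. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
4. A. Freund, Fraïssé's conjecture, partial impredicativity and well-ordering principles, part I, arXiv:2406.13485.
5. A. Freund, K. W. Kowalik and D. Manca, Fraïssé's conjecture, partial impredicativity and well-ordering principles, part II, arXiv:2609.12581.
6. A. Joó, Proof of Nash-Williams' Intersection Conjecture for countable matroids, *Adv. Math.* 380 (2021), 107608; arXiv:1912.13253.
7. A. Marcone and A. Montalbán, The Veblen functions for computability theorists, *J. Symb. Log.* 76 (2011), 575–602.
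8. F. Pakhomov and J. Walsh, Reducing ω-model reflection to iterated syntactic reflection, arXiv:2103.12147.
9. M. Rathjen and A. Weiermann, Reverse mathematics and well-ordering principles, in *Computability in Context*, Imperial College Press, 2011.
10. P. Shafer, Menger's theorem in $\Pi^1_1\text{-}\mathsf{CA}_0$, *Arch. Math. Logic* 51 (2012), 407–423.
11. S. G. Simpson, On the strength of König's duality theorem for countable bipartite graphs, *J. Symb. Log.* 59 (1994), 113–123.
12. S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
13. Y. Suzuki and K. Yokoyama, On the $\Pi^1_2$ consequences of $\Pi^1_1\text{-}\mathsf{CA}_0$, arXiv:2402.07136.
14. H. Towsner, Partial impredicativity in reverse mathematics, *J. Symb. Log.* 78 (2013), 459–488; arXiv:1106.6063.
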